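\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Isogeny classes of jacobians and their torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

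\begin{abstract}
Kowalski showed that most isogeny classes of abelian varieties over a large
finite field are determined by their division fields, and raised the same
question for the classes which contain a jacobian. We answer it for curves of
genus four, the first genus in which jacobians are not dense in the moduli
space. We also answer it for explicit pencils of hyperelliptic curves of
arbitrarily large genus, and for other families with real multiplication, in
large split characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $q$ run over its powers. Two abelian varieties $A$ and
$B$ over $\Ff_q$ are called \emph{isokummerian} if $\Ff_q(A[n])=\Ff_q(B[n])$
for every $n$ prime to some fixed integer. Write $\Phi_A\subset\Cc^\times$ for
the group generated by the Frobenius eigenvalues of $A$.
By~\cite[Th. 3.4]{K1}, $A$ and $B$ are isokummerian exactly when
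$\Phi_A=\Phi_B$. We say that $A$ is \emph{determined by its torsion fields} if
every $B$ isokummerian with $A$ is isogenous to a power of $A$.

Kowalski~\cite{K2} proved that most abelian varieties of a given dimension have
this property, whether they are counted up to isomorphism or up to isogeny. His
argument for isomorphism classes rests on Chavdarov's theorem~\cite{C}, and
applies to families of curves. His argument for isogeny classes counts lattice
points, and sees only the set of all classes. In the last remark of~\cite{K2}
he asks for thinner families of isogeny classes, and above all for the classes
of jacobians of genus $g$.

The difficulty is one of multiplicities. Chavdarov's theorem and the large
sieve of~\cite{K3} show that few \emph{curves} are exceptional. But the other
curves could be crowded into a small number of isogeny classes, in which case
most \emph{classes} could still be exceptional. To exclude this, one needs a
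strong lower bound for the number of distinct zeta functions in a family.

To state our results, let $D_r$ be the polynomial such that
$D_r(z+z^{-1})=z^r+z^{-r}$, and consider the following sets of isogeny classes
over $\Ff_q$:
\begin{itemize}
\item $\mathcal{I}_g(q)$, the classes of dimension $g$ which are determined by
their torsion fields;
\item $\mathcal{J}_g(q)$, the classes containing the jacobian of a smooth
projective curve of genus $g$;
\item $\mathcal{T}_r(q)$, for an odd prime $r$ and $p\nmid 2r$, the classes of
the jacobians of the curves
\begin{equation}\label{eq-ttv}
y^2=D_r(x)+t,\qquad t\in\Ff_q-\{\pm2\},
\end{equation}
which have genus $(r-1)/2$.
\end{itemize}

\begin{theorem}\label{th-four}
For every prime $p$ and every $\eps>0$, we have
$|\mathcal{J}_4(q)|\gg q^{4-\eps}$ and
$$
\frac{|\mathcal{J}_4(q)\cap\mathcal{I}_4(q)|}{|\mathcal{J}_4(q)|}
=1+O(q^{-1/2+\eps}).
$$
The same estimate holds for the proportion of classes in $\mathcal{J}_4(q)$
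whose Frobenius polynomial has as Galois group the Weyl group $W_8$ of $Sp(8)$.
The implied constants depend on $p$ and $\eps$.
\end{theorem}

\begin{theorem}\label{th-pencil}
Let $r\geq41$ be prime and $g=(r-1)/2$. Let $p\equiv\pm1\pmod r$ be large
enough in terms of $r$. Then $|\mathcal{T}_r(q)|\gg q^{g/(g+2)}$ and
$$
\frac{|\mathcal{T}_r(q)\cap\mathcal{I}_g(q)|}{|\mathcal{T}_r(q)|}
=1+O\bigl(q^{\frac{2}{g+2}-\frac1{10}}\log q\bigr),
$$
which tends to $1$ as $q\to+\infty$. The implied constants depend on $p$ and $r$.
\end{theorem}

The set $\mathcal{T}_r(q)$ has at most $q$ elements, while the number of all
classes has order of magnitude $q^{g(g+1)/4}$ by~\cite{DH}.
Theorem~\ref{th-pencil} is a case of Theorem~\ref{th-rm}, which covers all
one-parameter families with real multiplication and maximal monodromy in
dimension $g\geq19$. We do not settle the question for the whole of
$\mathcal{J}_g(q)$ when $g\geq5$; Remark~\ref{rm-five} explains where the
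argument stops.

The two lower bounds have different proofs. In genus four we bound the number
of principally polarized varieties in one isogeny class. This number has been
studied by Shankar and Tsimerman~\cite{ST}, Howe~\cite{H2}, and Achter,
Altu\u{g}, Garcia and Gordon~\cite{AAGG}. We follow the point of view of the
last paper, and control the local densities by a theorem of Cluckers, Glazer
and Hendel~\cite{CGH}. For a pencil no such bound can help. There we show
instead that the unit roots of Frobenius are equidistributed modulo a high
power of $p$. Sutherland and Voloch~\cite[\S5]{SV} give heuristics and
computations on the related question of whether the members of a pencil over a
prime field have distinct zeta functions.

\section{Weil numbers in $\Phi_A$}

We need a form of~\cite[Prop. 2.1]{K2} which allows smaller Galois groups and
some non-ordinary varieties. Let $A/\Ff_q$ have dimension $g\geq2$ and
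irreducible Frobenius polynomial. Write $\pi_i$, $\bar\pi_i=q/\pi_i$,
$1\leq i\leq g$, for the roots and $K_A$ for the splitting field. Let
$N\subset\Gal(K_A/\Qq)$ be the subgroup which preserves each pair
$\{\pi_i,\bar\pi_i\}$. Its action on the $i$-th pair is a character
$e_i\colon N\to\{\pm1\}$. For a valuation $w$ of $K_A$ above $p$, normalized by
$w(q)=1$, put
$$
s_i(w)=2w(\pi_i)-1\in[-1,1].
$$
The number of $i$ with $|s_i(w)|=1$ is the $p$-rank of $A$.

\begin{proposition}\label{pr-weil}
Assume that:
\par
\emph{(1)} The characters $e_1,\ldots,e_g$ are distinct.
\par
\emph{(2)} For all $i\neq j$, some $w$ satisfies $|s_i(w)|=|s_j(w)|=1$.
\par
Then the only $q$-Weil numbers in $\Phi_A$ are the $\pi_i$ and $\bar\pi_i$, and
$A$ is determined by its torsion fields.
\end{proposition}

\begin{proof}
Let $\alpha=q^m\prod\pi_i^{n_i}$ be a $q$-Weil number. Comparing absolute
values gives $2m+\sum n_i=1$, so $2w(\alpha)-1=\sum n_is_i(w)$. Since $\alpha$
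and $q/\alpha$ are integral, this sum lies in $[-1,1]$ for every $w$.

For $\sigma\in N$ we have $s_i(w\circ\sigma)=e_i(\sigma)s_i(w)$. By~(1) and
orthogonality of characters,
$$
\sum_i n_i^2s_i(w)^2
=\frac1{|N|}\sum_{\sigma\in N}\Bigl(\sum_in_is_i(w\circ\sigma)\Bigr)^2\leq1.
$$
Now~(2) gives $n_i^2+n_j^2\leq1$ for all $i\neq j$. As $\sum n_i$ is odd,
exactly one $n_i$ is non-zero, and $\alpha$ is $\pi_i$ or $\bar\pi_i$.

If $\Phi_B=\Phi_A$, all Frobenius eigenvalues of $B$ are therefore conjugate to
$\pi_1$. By Tate's theorem $B$ is isogenous to a power of $A$.
\end{proof}

\begin{corollary}\label{cor-weyl}
If the Frobenius polynomial of $A$ has Galois group $W_{2g}$ and $A$ has
$p$-rank at least $2$, then $A$ is determined by its torsion fields.
\end{corollary}

Indeed $N=\{\pm1\}^g$ in this case, and the Galois group permutes the pairs
arbitrarily.

\section{Jacobians of genus four up to isogeny}

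We first count the classes of dimension four to which
Corollary~\ref{cor-weyl} does not apply. The sieve of~\cite{K2} bounds the
number of classes with non-maximal Galois group by $O(q^{19/4}\log q)$, and we
need an exponent smaller than $4$.

\begin{proposition}\label{pr-bad}
The number of isogeny classes of abelian fourfolds over $\Ff_q$ which have
Galois group different from $W_8$, or $p$-rank at most $1$, is
$O(q^{7/2+\eps})$.
\end{proposition}

\begin{proof}
Put $H=\sqrt q$. The Frobenius polynomial is $X^4h(X+q/X)$, where
$$
h=\prod_{i=1}^4(X-\beta_i)=X^4+aX^3+bX^2+cX+d\in\Zz[X],\qquad
\beta_i\in[-2H,2H].
$$
Thus $a\ll H$, $b\ll H^2$, $c\ll H^3$, $d\ll H^4$, and we want the bound
$O(H^{7+\eps})$. Let
$$
\Delta=\prod_i(\beta_i^2-4q)=(d+4qb+16q^2)^2-4q(c+4qa)^2 .
$$

Suppose that $h$ has group $\mathfrak{S}_4$, with splitting field $M$, and that
the Frobenius polynomial does not have group $W_8$. By Kummer theory, the sets
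$S\subset\{1,2,3,4\}$ for which $\prod_{i\in S}(\beta_i^2-4q)$ is a square in
$M$ form a non-zero $\mathfrak{S}_4$-submodule of $\Ff_2^4$. Every such
submodule contains $(1,1,1,1)$. Hence $\Delta$ is a square in $M$, so $\Delta$
or $\Delta\disc(h)$ is a non-zero square in $\Qq$.

This leaves five cases. In the second and third we use identities which were
applied to a similar count by Chow and Dietmann~\cite{CD}.

(i) \emph{$h$ is reducible.} There are $O(H^{k(k+1)/2})$ possible factors of
degree $k$, which gives $O(H^7)$ polynomials.

(ii) \emph{The cubic resolvent of $h$ has a root $z\in\Zz$.} We may take
$z=\beta_1\beta_2+\beta_3\beta_4\ll H^2$, and then
$$
(a^2-4b+4z)(z^2-4d)=(az-2c)^2 .
$$
If the right side is non-zero, each of the $O(H^6)$ triples $(a,c,z)$ leaves
$O(H^\eps)$ pairs $(b,d)$, by the divisor bound. If it is zero, $(a,z)$
determines $c$ and one of $b$, $d$, which leaves $O(H^7)$ polynomials.

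(iii) \emph{$\disc(h)=y^2\neq0$.} The invariants
$$
I=b^2-3ac+12d,\qquad J=2b^3-9abc+27a^2d+27c^2-72bd
$$
satisfy $4I^3=J^2+27y^2$. Since $0<I\ll H^4$, there are $O(H^{4+\eps})$ pairs
$(I,J)$. Fix one of them, and fix $(a,b)$. Eliminating $d$ gives a quadratic
equation for $c$ with leading coefficient $27$. We obtain $O(H^{7+\eps})$
polynomials.

(iv) \emph{$\Delta$ or $\Delta\disc(h)$ is a non-zero square.} Let
$\rho(a,b,c)\in\Zz$ be the resultant of $\Delta$ and $\disc(h)$ with respect to
$d$. It vanishes only if one of the two polynomials $h(X)-h(\pm2H)$ has a
multiple root. These have the form $(X\mp2H)(k_\pm(X)+c)$, where the cubics
$k_\pm$ depend only on $a$, $b$, $q$. So, given $(a,b)$, only $O(1)$ values of
$c$ satisfy $(c+4qa)\rho=0$. They contribute $O(H^7)$ polynomials.

Fix one of the other $O(H^6)$ triples $(a,b,c)$, and write $\Delta=ky^2$ with
$k$ squarefree. Either $k=1$, or $k$ divides both $\Delta$ and $\disc(h)$. In
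both cases $k\mid\rho$, so there are $O(H^\eps)$ values of $k$. The integer
$u=d+4qb+16q^2\ll H^4$ satisfies
$$
u^2-ky^2=4q(c+4qa)^2\neq0 .
$$
For $k=1$ this has $O(H^\eps)$ solutions by the divisor bound. The same holds
uniformly for $k\neq1$: in $\Qq(\sqrt k)$ there are $O(H^\eps)$ ideals of the
given norm, and each has $O(\log H)$ generators whose conjugates are $O(H^4)$.
These triples contribute $O(H^{6+\eps})$ polynomials.

(v) \emph{The $p$-rank is at most $1$.} The non-zero Newton slopes are at least
$1/4$ if the $p$-rank is $0$, and at least $1/3$ if it is $1$. Since
$w(\beta_i)\geq\min(w(\pi_i),w(\bar\pi_i))$, we get $w(c)\geq2/3$ and
$w(d)\geq1$ in both cases. This leaves $O(H^{10}q^{-5/3})=O(H^7)$ polynomials.
\end{proof}

Next we bound the size of an isogeny class. The local input is the following.

\begin{lemma}\label{lm-density}
Let $G$ be $GL(g)$ or $GSp(2g)$, and let $\mathfrak{c}\colon G\to Y$ be its
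Steinberg quotient, given by the characteristic polynomial and, for $GSp(2g)$,
the multiplier. For every prime $\ell$, the image of the canonical measure of
$G(\Zz_\ell)$ has a continuous density with respect to the canonical measure of
$Y(\Zz_\ell)$, and this density is bounded in terms of $g$ alone.
\end{lemma}

\begin{proof}
By~\cite[Th. A]{CGH}, the density is continuous and bounded uniformly in $\ell$
for any dominant morphism of $\Zz$-schemes of finite type which, over $\Qq$, is
a flat morphism of smooth geometrically irreducible varieties whose fibers have
rational singularities. In characteristic zero $\mathfrak{c}$ is flat with
reduced fibers. Each geometric fiber is a homogeneous bundle over a semisimple
conjugacy class, with fiber the unipotent variety of the centralizer
(see~\cite[\S3]{Sl}). That variety is isomorphic to the nilpotent cone, which
has rational singularities~\cite{He}.
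\end{proof}

\begin{proposition}\label{pr-size}
A simple ordinary isogeny class of dimension $g$ over $\Ff_q$ contains
$O(q^{g(g+1)/4+\eps})$ isomorphism classes of principally polarized abelian
varieties. The implied constant depends only on $g$ and $\eps$.
\end{proposition}

\begin{proof}
Let $\pi$ be the Frobenius, $\beta=\pi+\bar\pi$, $L=\Qq(\pi)$, $E=\Qq(\beta)$
and $R=\Zz[\pi,\bar\pi]$. Let $h$ be the minimal polynomial of $\beta$, and put
$$
D=\disc(h)N_{E/\Qq}(\beta^2-4q),\qquad D_0=\disc(L)/\disc(E).
$$
These are non-zero integers, $D_0\mid D$, and $|D|\ll q^{g(g+1)/2}$.

By the theorems of Deligne~\cite{D} and Howe~\cite{H1}, the polarized varieties
correspond to isomorphism classes of pairs $(\mathfrak{a},\xi)$. Here
$\mathfrak{a}\subset L$ is an $R$-lattice, $\xi\in L^\times$ is purely
imaginary with prescribed signs at infinity, and the form
$\mathrm{Tr}_{L/\Qq}(\xi x\bar y)$ is unimodular on $\mathfrak{a}$.

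Let $T$ be the norm one torus of $L/E$, viewed over $\Qq$, and let $T_\ell$ be
the maximal compact subgroup of $T(\Qq_\ell)$. Let $X_\ell$ be the set of
isomorphism classes of such pairs over $\Zz_\ell$, and put
$$
m_\ell=\sum_{x\in X_\ell}[T_\ell:\Aut(x)].
$$
By the Hasse norm theorem, the pairs which are everywhere locally isomorphic to
a given pair $x$ are classified by
$T(\Qq)\backslash T(\Aa_f)/\prod\Aut(x_\ell)$. The number we want is therefore
at most
$$
h_T\prod_\ell m_\ell,\qquad\text{where }
h_T=\Bigl|T(\Qq)\backslash T(\Aa_f)/\prod_\ell T_\ell\Bigr|.
$$
By Hilbert's Theorem 90, the map $a\mapsto a/\bar a$ makes the last group a
quotient of the cokernel of $\Cl(E)\to\Cl(L)$. The kernel of this homomorphism
has order at most $2$. Hence the class number formula gives
\begin{equation}\label{eq-ht}
h_T\leq 2h_L/h_E\ll|D_0|^{1/2}L(1,\chi_{L/E})\ll|D_0|^{1/2+\eps}.
\end{equation}

If $\ell\nmid pD$, then $R\otimes\Zz_\ell$ is \'etale and $m_\ell\leq1$. For
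the other primes we claim that
\begin{equation}\label{eq-ml}
m_\ell\leq C\,|D_0/D|_\ell^{1/2},
\end{equation}
with $C$ depending only on $g$. Since $C^{\omega(pD)}\ll q^\eps$, the
proposition follows from~(\ref{eq-ht}) and~(\ref{eq-ml}).

Let $\ell\neq p$. Then $X_\ell$ is the set of orbits of $Sp(2g,\Zz_\ell)$ on
the elements of $GSp(2g,\Zz_\ell)$ with multiplier $q$ and the same
characteristic polynomial as $\pi$. Give each torus the measure
$|\bigwedge dt_i/t_i|_\ell$, where $(t_i)$ is a basis of its geometric
character group. The Weyl discriminant of $\pi$ has absolute value $|D|_\ell$.
The restriction of $\mathfrak{c}$ to the centralizer of $\pi$ has Jacobian
$\prod_i(\pi_i-\bar\pi_i)\prod_{i<j}(\beta_i-\beta_j)$ up to a unit, of
absolute value $|D|_\ell^{1/2}$. By the Weyl integration formula, the density
in Lemma~\ref{lm-density} at $\mathfrak{c}(\pi)$ is therefore
$$
|D|_\ell^{1/2}\sum_{x\in X_\ell}\frac{\vol Sp(2g,\Zz_\ell)}{\vol\Aut(x)}
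=|D|_\ell^{1/2}\,\frac{\vol Sp(2g,\Zz_\ell)}{\vol T_\ell}\,m_\ell .
$$
The volume of $Sp(2g,\Zz_\ell)$ is bounded below. The image of
$(O_L\otimes\Zz_\ell)^\times$ under $a\mapsto a/\bar a$ has index at most $2^g$
in $T_\ell$, so
$$
\vol T_\ell\leq2^g\,
\frac{\vol(O_L\otimes\Zz_\ell)^\times}{\vol(O_E\otimes\Zz_\ell)^\times}
\leq4^g|D_0|_\ell^{1/2}.
$$
This proves~(\ref{eq-ml}) for $\ell\neq p$.

For $\ell=p$, ordinarity shows that $\beta$ is a unit and that
$R\otimes\Zz_p=\Zz_p[\beta]\times\Zz_p[\beta]$, with the factors exchanged by
conjugation. Thus $X_p$ is the set of conjugacy classes in $GL(g,\Zz_p)$ with
characteristic polynomial $h$. Moreover $T_p=(O_E\otimes\Zz_p)^\times$,
$|D|_p=|\disc h|_p$ and $|D_0|_p=|\disc E|_p$. The same computation for $GL(g)$
gives~(\ref{eq-ml}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-four}]
Let $V/\Ff_p$ be the moduli space of ordinary curves of genus four without
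non-trivial automorphisms. It is non-empty, as one sees by smoothing a chain of
ordinary elliptic curves. It is smooth of dimension $9$ and carries a universal
curve. By~\cite[\S5]{DM}, it is geometrically irreducible, and its geometric
monodromy group modulo a fixed odd prime $\ell\neq p$ is $Sp(8,\Ff_\ell)$.

Every coset of this group in $GSp(8,\Ff_\ell)$ contains an element with
irreducible characteristic polynomial: take multiplication by an element of
$\Ff_{\ell^8}-\Ff_{\ell^4}$ whose norm to $\Ff_{\ell^4}$ is the given
multiplier. By the Chebotarev density theorem, for large $q$ there are
$\gg q^9$ points of $V(\Ff_q)$ with simple jacobian. By Torelli's theorem these
polarized jacobians are pairwise non-isomorphic. Proposition~\ref{pr-size} now
gives $|\mathcal{J}_4(q)|\gg q^{4-\eps}$, and we conclude by
Proposition~\ref{pr-bad} and Corollary~\ref{cor-weyl}.
\end{proof}

\begin{remark}\label{rm-five}
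The exponent $7/2$ in Proposition~\ref{pr-bad} is optimal, because of the
products of an elliptic curve and a threefold. In genus five the same argument
gives $|\mathcal{J}_5(q)|\gg q^{9/2-\eps}$, but there are $\gg q^{11/2}$
non-simple classes. To go further one would have to show that jacobians make up
a very small part of their isogeny classes.
\end{remark}

\section{Families with real multiplication up to isogeny}

Let $F$ be a totally real field of degree $g\geq2$, with Galois closure
$\tilde F$ and embeddings $\sigma_1,\ldots,\sigma_g\colon F\to\tilde F$. Let
$K\subset\Cc$ be a number field containing $\tilde F$, and $U/K$ a smooth
geometrically connected curve. Let $\mathcal{A}\to U$ be an abelian scheme of
relative dimension $g$ with an action of $O_F$. Its first de Rham cohomology is
a sum $\mathcal{H}_1\oplus\cdots\oplus\mathcal{H}_g$ of flat bundles of rank
two, indexed by the $\sigma_i$. We say that the family has \emph{maximal
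monodromy} if the Zariski closure of the image of $\pi_1(U(\Cc))$ is $SL(2)^g$.

\begin{theorem}\label{th-rm}
Assume that $\mathcal{A}\to U$ has maximal monodromy. Let $v$ be a prime of $K$
above a sufficiently large prime $p$ which splits completely in $F$, and let
$\Ff_q$ run over the finite extensions of its residue field.
\par
\emph{(1)} There are $O(q^{1+2/(g+2)})$ pairs $(x,y)\in U(\Ff_q)^2$ with
$\mathcal{A}_x$ isogenous to $\mathcal{A}_y$. Hence the fibers fall into
$\gg q^{g/(g+2)}$ isogeny classes.
\par
\emph{(2)} For all but $O(q^{9/10}\log q)$ points $x\in U(\Ff_q)$, the fiber
$\mathcal{A}_x$ is simple, ordinary and determined by its torsion fields.
\par
In particular, if $g\geq19$, the proportion of isogeny classes of fibers which
are determined by their torsion fields tends to $1$. The implied constants
depend on the family and on $v$.
\end{theorem}

Removing finitely many points from $U$ does not affect the statement. So we may
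assume that $U$ is affine with a nowhere vanishing derivation $\partial$, and
that the Hodge line in $\mathcal{H}_i$ has a generator $\omega_i$. By maximal
monodromy $\mathcal{H}_i$ has no horizontal line subbundle. We may therefore
also assume that $\omega_i$ and $\omega_i'=\nabla_\partial\omega_i$ form a
basis of $\mathcal{H}_i$, and we have
$$
\nabla_\partial\omega_i'=a_i\omega_i'+b_i\omega_i,\qquad b_i\neq0 .
$$
We spread all of this out over a localization of $O_K$, in such a way that $U$
is the complement of an \'etale divisor in a smooth projective curve $X$.

The primes $\mathfrak{p}_i=\sigma_i^{-1}(v)$ of $F$ are distinct, and
$G_i=\mathcal{A}[\mathfrak{p}_i^\infty]$ is a $p$-divisible group of height two
and dimension one over the reduction $U_v$. The image of Frobenius in
$\mathcal{H}_i$ modulo $v$ is a horizontal line subbundle. It is generically
spanned by $\omega_i-\xi_i\omega_i'$ for a rational function $\xi_i$ on $X_v$,
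and horizontality reads
\begin{equation}\label{eq-riccati}
\partial\xi_i=1-a_i\xi_i-b_i\xi_i^2 .
\end{equation}
The Hasse invariant of $G_i$ is the projection from this line to the quotient
of $\mathcal{H}_i$ by the Hodge line. So its divisor is the divisor $Z_i$ of
zeros of $\xi_i$ in $U_v$. By~(\ref{eq-riccati}), $\xi_i\neq0$ and these zeros
are simple. In particular, all but finitely many fibers are ordinary. We regard
$Z_i$ as a set of geometric points.

The first step is to show that the $Z_i$ do not overlap too much. We use an
auxiliary polynomial and a differential equation, as in Heath-Brown's
form~\cite{HB} of Stepanov's method.

\begin{lemma}\label{lm-zeros}
For $p$ large enough, the indices can be ordered so that
$Z_i\not\subset\bigcup_{j<i}Z_j$ for every $i$.
\end{lemma}

\begin{proof}
In this proof the implied constants do not depend on $v$. Let $d_i$ be the
degree of $\xi_i$. The poles of $\partial$, $a_i$ and $b_i$ have bounded order.
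Hence~(\ref{eq-riccati}) bounds the order of a zero of $\xi_i$ outside $U_v$,
and
\begin{equation}\label{eq-zi}
|Z_i|=d_i+O(1).
\end{equation}
Moreover $d_i\to+\infty$ with $p$. Indeed, the horizontal sections of
$\Pp(\mathcal{H}_i)=U\times\Pp^1$ of degree at most $d$ are parameterized by a
scheme of finite type over $O_K$. Its generic fiber is empty, so almost all its
fibers are empty.

Fix $i\neq j$, and extend $\partial$ to a derivation $\mathcal{D}$ of
$K[U][S,T]$ by
$$
\mathcal{D}S=1-a_iS-b_iS^2,\qquad\mathcal{D}T=1-a_jT-b_jT^2 .
$$
A non-zero ideal stable under $\mathcal{D}$ is the unit ideal. To see this,
take the closure of its zero set in
$\Pp(\mathcal{H}_i)\times_U\Pp(\mathcal{H}_j)$. It is invariant under parallel
transport. Its fibers are thus proper closed subsets of $\Pp^1\times\Pp^1$
invariant under $SL(2)^2$, so they are empty.

It follows that each $P\neq0$ satisfies an identity
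$1=\sum_kA_k\mathcal{D}^kP$, which remains valid modulo $v$ for large $p$.
By~(\ref{eq-riccati}) we have
$\partial(P(\xi_i,\xi_j))=(\mathcal{D}P)(\xi_i,\xi_j)$. Therefore
\begin{equation}\label{eq-nonzero}
P(\xi_i,\xi_j)\neq0\quad\text{for $p$ large in terms of $P$.}
\end{equation}

Let $I_m$ be the ideal of those $P$ with $\mathcal{D}^kP\in(S,T)$ for
$0\leq k<m$. The map $P\mapsto(\mathcal{D}^mP)(0,0)$ is a $K[U]$-linear
injection of $I_m/I_{m+1}$ into $K[U]$. So the quotient by $I_m$ has rank at
most $m$. Put $e=4g$. Since $(e+1)^2>e^2$, there is a non-zero $P\in I_{e^2}$
of degree at most $e$ in each of $S$ and $T$.

For large $p$, the function $P(\xi_i,\xi_j)$ is non-zero by~(\ref{eq-nonzero}),
and its degree is at most $e(d_i+d_j)+O(1)$. At each point of $Z_i\cap Z_j$ its
derivatives of order less than $e^2$ vanish. As $p>e^2$, it has a zero of order
at least $e^2$ there. Hence
$$
|Z_i\cap Z_j|\leq\frac{d_i+d_j}{4g}+O(1).
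$$
Order the indices so that $d_1\leq\cdots\leq d_g$. Then at most $d_i/2+O(1)$
points of $Z_i$ lie in an earlier $Z_j$, and~(\ref{eq-zi}) finishes the proof.
\end{proof}

From now on $v$ is fixed. Let $U^\circ\subset U_v$ be the ordinary locus. The
\'etale quotient of $G_i$ gives a character
$\lambda_i\colon\pi_1(U^\circ)\to\Zz_p^\times$. Put
$\lambda=(\lambda_1,\ldots,\lambda_g)$. For $x\in U^\circ(\Ff_q)$, we write
$\lambda(x)$ for the value at the Frobenius of $x$. Its coordinates are the $g$
Frobenius eigenvalues of $\mathcal{A}_x$ which are $p$-adic units.

\begin{lemma}\label{lm-open}
The image of the geometric fundamental group under $\lambda$ has finite index
in $(\Zz_p^\times)^g$.
\end{lemma}

\begin{proof}
Choose $z_i\in Z_i$ outside the $Z_j$ with $j<i$. The characters $\lambda_j$
with $j<i$ are unramified at $z_i$. The Hasse invariant of $G_i$ has a simple
zero at $z_i$, so the completion of $G_i$ there is the universal deformation,
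in characteristic $p$, of the formal group of a supersingular elliptic curve.
Igusa's theorem~\cite[Th. 4.3]{Ka} says that inertia then maps onto
$\Zz_p^\times$ under $\lambda_i$. Taking logarithms, we find in the image $g$
vectors which form a triangular matrix with non-zero diagonal.
\end{proof}

The next lemma is the familiar growth of ramification in the Igusa tower;
see~\cite{KW} for ramification in general $\Zz_p$-towers.

\begin{lemma}\label{lm-swan}
Let $\chi$ be a character of $((\Zz/p^m\Zz)^\times)^g$. At every point of
$X_v$, the Swan conductor of $\chi\circ\lambda$ is $O(p^m)$.
\end{lemma}

\begin{proof}
The conductor of a product of characters is at most the largest of their
conductors, so it is enough to treat one $\lambda_i$. We may also pass to a
fixed finite separable extension of the local field. Thus we assume that
$\mathcal{A}$ is semistable over $\bar\Ff_p[[s]]$.

Since $F$ acts on the rational character group of the toric part, the reduction
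is either purely toric or good. If it is toric, or if it is good and $G_i$ has
ordinary special fiber, then $\lambda_i$ is unramified.

Otherwise $G_i$ is a one-dimensional formal group, with Hasse invariant
$\mathfrak{h}\neq0$. The kernel of the iterated Verschiebung
$V^m\colon G_i^{(p^m)}\to G_i$ is finite flat of rank $p^m$. Its generic fiber
is the \'etale quotient of $G_i[p^m]$. Its different is generated by the
derivative of the power series $V^m$, which is a unit times
$\mathfrak{h}^{1+p+\cdots+p^{m-1}}$. So its discriminant has valuation
$O(p^{2m})$. By the conductor-discriminant formula, the Artin conductors of the
$\psi\circ\lambda_i$, for $\psi$ a character of $(\Zz/p^m\Zz)^\times$, have sum
$O(p^{2m})$. This group is cyclic and has $\gg p^m$ faithful characters. They
all give the same conductor, which is the largest one. Hence every conductor is
$O(p^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rm}]
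(1) Let $\Gamma_m=((\Zz/p^m\Zz)^\times)^g$. For a character $\chi$ of
$\Gamma_m$, put
$$
S_\chi=\sum_{x\in U^\circ(\Ff_q)}\chi(\lambda(x)).
$$
By Lemma~\ref{lm-open}, $\chi\circ\lambda$ is geometrically trivial for only
$O(1)$ characters, uniformly in $m$. For the others, Lemma~\ref{lm-swan} and
Weil's bound give $S_\chi\ll p^m\sqrt q$. So the number of pairs with
$\lambda(x)\equiv\lambda(y)\pmod{p^m}$ is
$$
\frac1{|\Gamma_m|}\sum_\chi|S_\chi|^2\ll q^2p^{-mg}+p^{2m}q .
$$
Choosing $p^m\asymp q^{1/(g+2)}$, we find $O(q^{1+2/(g+2)})$ pairs with
$\lambda(x)=\lambda(y)$.

The isogeny class of $\mathcal{A}_x$ determines $\lambda(x)$ up to the order of
its coordinates. By Cauchy's inequality, the number of isogenous pairs in
$U^\circ(\Ff_q)^2$ is at most $g!$ times the number just found. The
non-ordinary points add $O(q)$ pairs. A second use of Cauchy's inequality gives
the lower bound for the number of classes.

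(2) For $x\in U^\circ(\Ff_q)$, Frobenius acts on the Tate modules, which have
rank two over $O_F$, with characteristic polynomial $X^2-\beta_xX+q$, where
$\beta_x\in O_F$. Put $\delta_x=\beta_x^2-4q$. By ordinarity $\delta_x\neq0$,
so $\delta_x$ is totally negative.

Suppose that $\sigma_i(\delta_x)\sigma_j(\delta_x)$ is a non-square in
$\tilde F$ for all $i\neq j$. Then the $\sigma_i(\beta_x)$ are distinct, so the
Frobenius polynomial is irreducible. The group $N$ of
Proposition~\ref{pr-weil} is the Galois group over $\tilde F$, and $e_i$ is the
Kummer character of $\sigma_i(\delta_x)$. So Condition~(1) there holds, and
Condition~(2) holds by ordinarity. It remains to bound, for fixed $i\neq j$,
the number $B$ of points $x$ where $\sigma_i(\delta_x)\sigma_j(\delta_x)$ is a
square. We use the square sieve, much as in~\cite{CFM}.

Let $\mathcal{L}$ be the set of primes $\ell_0<\ell\leq L$ which split
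completely in $F$, where $\ell_0>p$ is a large constant. For
$\ell\in\mathcal{L}$, choose a prime of $\tilde F$ above $\ell$, and pull it
back by $\sigma_i$ and $\sigma_j$. The torsion of $\mathcal{A}$ at these two
distinct primes of $F$ gives a homomorphism
$$
\rho_\ell\colon\pi_1(U_v)\to PGL(2,\Ff_\ell)^2 .
$$
By strong approximation~\cite{N}, the complex monodromy group maps onto
$SL(2,O_F/nO_F)$ whenever $n$ has no prime factor up to $\ell_0$. By
specialization of the tame fundamental group~\cite[Exp. XIII]{SGA}, the
$\rho_\ell$ are tamely ramified, and for $\ell\neq\ell'$ the geometric image of
$\rho_\ell\times\rho_{\ell'}$ is
$PSL(2,\Ff_\ell)^2\times PSL(2,\Ff_{\ell'})^2$.

Let $\theta$ be the function on $PGL(2,\Ff_\ell)$ given by the Legendre symbol
of $\mathrm{Tr}^2-4\det$. In terms of the Steinberg character and the regular
character,
$$
\theta=\mathrm{St}-\frac{\mathrm{reg}}{\ell^2-1}.
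$$
Thus the expansion $\theta=\sum c_\tau\mathrm{Tr}\,\tau$ in irreducible
characters has $\sum|c_\tau|\dim\tau\leq2\ell$, and the two characters trivial
on $PSL(2,\Ff_\ell)$ have $c_\tau\ll\ell^{-2}$. Let $\phi_\ell(x)$ be the value
of $\theta\otimes\theta$ at the image under $\rho_\ell$ of the Frobenius of
$x$. The Riemann Hypothesis for tame Artin $L$-functions gives
$$
\sum_{x\in U(\Ff_q)}\phi_\ell(x)\phi_{\ell'}(x)
\ll q(\ell\ell')^{-4}+(\ell\ell')^2\sqrt q\qquad(\ell\neq\ell').
$$

If $x$ is counted by $B$, then $\phi_\ell(x)=1$ except for $O(\log q)$ primes
$\ell$, which divide the norm of $\delta_x$. Take $L=q^{1/10}$, so that
$|\mathcal{L}|\gg L/\log L$ for large $q$. Then
$$
B|\mathcal{L}|^2\ll\sum_{x\in U(\Ff_q)}
\Bigl(\sum_{\ell\in\mathcal{L}}\phi_\ell(x)\Bigr)^2
\ll q|\mathcal{L}|+|\mathcal{L}|^2L^4\sqrt q ,
$$
and so $B\ll q^{9/10}\log q$.

The last assertion follows because $g/(g+2)>9/10$ for $g\geq19$.
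\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-pencil}]
Let $\zeta$ be a primitive $r$-th root of unity, and let
$K=F=\Qq(\zeta+\zeta^{-1})$. Tautz, Top and Verberkmoes~\cite{TTV} showed that
the jacobians of the curves~(\ref{eq-ttv}) carry an action of $O_F$, defined
over $F$. A prime $p$ splits completely in $F$ exactly when
$p\equiv\pm1\pmod r$. By Theorem~\ref{th-rm}, it is enough to check that the
monodromy is maximal.

The polynomial $D_r(x)\pm2$ is $x\pm2$ times the square of a separable
polynomial of degree $g$ prime to $x\pm2$. So the fibers at $t=\pm2$ are
rational curves with $g$ nodes, and the two local monodromies are non-trivial
unipotents on every $\mathcal{H}_i$. Their product is inverse to the monodromy
at infinity, which is that of $y^2=x^r+t$. The eigenvalues of the latter are
the $-\zeta^k$ with $0<k<r$, each occurring once. Hence on $\mathcal{H}_i$ they
are $-\zeta^{\pm k_i}$, and the classes $\pm k_i$ modulo $r$ are distinct.

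The product of the two unipotents is not unipotent on $\mathcal{H}_i$. They
therefore have no common eigenvector, and generate a Zariski dense subgroup of
$SL(2)$. For $i\neq j$, the projective representations on $\mathcal{H}_i$ and
$\mathcal{H}_j$ are not conjugate, since the squares of the traces at infinity
differ. By the Goursat--Kolchin--Ribet lemma, the monodromy group is Zariski
dense in $SL(2)^g$.
\end{proof}

\begin{remark}
The two parts of Theorem~\ref{th-rm} also show that the torsion fields come
close to determining the parameter. For any $\eps>0$ and all but $o(q)$ values
of $t$ in~(\ref{eq-ttv}), at most $q^{2/(g+2)+\eps}$ members of the pencil have
a jacobian isokummerian with the one at $t$.
\end{remark}

\end{document}
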